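\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Fivebranes at angles]{Fivebranes at Angles, Connections with Closed Torsion, and Exceptional Holonomy}
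\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{String equations, parallel spinors, fivebranes, exceptional holonomy}

\begin{abstract}
We construct complete solutions of the type II string equations on the complement of any finite family of widely separated affine subspaces of codimension four in $\R^n$, $n\geq 7$, whose normal spaces meet pairwise in a line. In dimension seven this is the generic position. The fluxes around the subspaces can be prescribed. We show that the parallel spinors of the solution correspond exactly to the constant spinors that calibrate all the subspaces. Associative and Cayley planes yield complete solutions with closed torsion, non-constant dilation function, holonomy $\G_2$ or $\Spin(7)$, and arbitrarily large third Betti number.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A background of type II string theory without Ramond--Ramond fields consists of a Riemannian spin manifold $(M^n,g)$, a closed $3$-form $T$ and a dilation function $\Phi$. Let $\nabla$ be the metric connection with torsion $T$. The bosonic string equations are
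\begin{equation}\label{bos}
\begin{gathered}
\Ric^\nabla+\tfrac12\,\delta^gT+2\,\nabla^g d\Phi=0,\qquad \delta^g(e^{-2\Phi}T)=0,\\
\Scal^g-\tfrac12|T|^2+4\,\Delta^g\Phi-4\,|d\Phi|^2=0,
\end{gathered}
\end{equation}
and the supersymmetries of the background are the spinor fields with
\begin{equation}\label{kse}
\nabla\psi=0,\qquad (2\,d\Phi+T)\cdot\psi=0
\end{equation}
(see \cite{Str,FI1}). Sign conventions vary; we use $X\cdot X=-|X|^2$, $\Delta^g=\tr\nabla^gd$ and $|T|^2=\sum_{i<j<k}T_{ijk}^2$. Friedrich and Ivanov described the geometry of the Killing spinor equations and the role of $\Phi$ in dimension five \cite{FI2}. In dimensions seven and eight these equations lead to $\G_2$- and $\Spin(7)$-structures with torsion (see \cite{FI3,Iva,GMW}). It remains to find solutions of the whole system. Since \eqref{bos} implies $\Delta^ge^{-2\Phi}=|T|^2e^{-2\Phi}$, there are none with $T\neq0$ on a compact manifold, and one asks for complete ones.

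The basic example is the fivebrane of Callan, Harvey and Strominger \cite{CHS}, which lives on the complement of a plane of codimension four in $\R^n$. The supersymmetric geometries of \cite{GMW} are interpreted as fivebranes along calibrated submanifolds, the simplest of which are unions of planes at angles. The angles for which such a union has a common constant spinor were studied in \cite{BDL,OT,GP,AFS}. This is an algebraic question, in which the effect of the branes on the metric is neglected. Exact solutions with every brane localized were found for orthogonal planes in $\R^8$ and for $\mathrm{Sp}(2)$-angles, where the equations become linear (see \cite{Khu,GGPT,PT} and the survey \cite{Smi}). We know of no earlier solution for $\G_2$- or $\Spin(7)$-angles, or for generic angles. Solutions with $\G_2$-structure have been obtained instead by symmetry reduction (see \cite{MN} and the recent complete examples on $\R\times S^3\times S^3$ in \cite{FF}).

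In this paper we prove a nonlinear superposition principle for fivebranes. Take finitely many disjoint planes of codimension four in $\R^n$ whose normal spaces meet pairwise in a line. Generic $3$-planes in $\R^7$ have this property. Give the planes arbitrary positive charges and move them far apart. We show that their complement carries a complete solution of \eqref{bos} which is asymptotic to the given fivebrane along each plane (Theorem \ref{thm-bos}). No symmetry and no relation between the angles is assumed. We then show that the algebraic count of supersymmetries is exact: the solutions of \eqref{kse} correspond bijectively to the common constant spinors of the planes (Theorem \ref{thm-spin}). In dimension seven the holonomy group of $\nabla$ is $\G_2$ if the planes are associative for one $\G_2$-structure, and $\SO(7)$ otherwise. Cayley planes lead to holonomy $\Spin(7)$ (Theorem \ref{thm-hol}). We do not treat planes which meet or lie close to each other, or pairs of planes with fewer than three non-zero angles.

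The proof is a gluing construction with two special features. First, the branes bend each other. The bending appears as a kernel of the linearized equations, and we remove it by solving a Poisson equation on each plane. Second, each brane lies at the end of an infinite throat $\R^{n-4}\times\R\times S^3$, in which the equations behave like a nonlinear heat equation on the plane, the depth being the time. We solve its linear part explicitly. The remainder is controlled because quadratic terms lie above Fujita's exponent \cite{Fuj} in three space dimensions. The appearance of geometric flows near wrapped branes is known from \cite{ABBR}. We also use DeTurck's gauge fixing \cite{DeT}, Lee's form of the linearized equations \cite{Lee}, a blow-up argument of the kind used for Yang--Mills fields concentrating in codimension four \cite{Bre}, and Witten's idea of looking for parallel spinors among harmonic ones \cite{Wit}.

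\section{The string equations and their linearization}\noindent
We put $f:=2\Phi$, $\mu:=e^{-f}dM^n$ and $\nabla^\pm:=\nabla^g\pm\frac12T$, so that $\nabla=\nabla^+$. Vectors and $1$-forms are identified. The divergence $\dv$ and the Laplacian $\Delta=-\nabla^*\nabla$ of a metric connection are always formed with the measure $\mu$. Let
\[
\cR:=\Ric^\nabla+\nabla^+df,\quad \cS:=\Scal^g-\tfrac12|T|^2+2\Delta^gf-|df|^2,\quad \cD:=D^g+\tfrac14T-\tfrac12df .
\]
Then \eqref{bos} reads $\cR=0$, $\cS=0$, and \eqref{kse} reads $\nabla^+\psi=0$, $\cD\psi=0$. The operator $\cD$ is symmetric with respect to $\mu$.

On a $1$-form $\Gamma$ with values in the tangent or spinor bundle we let $\nabla^-$ act on the form and $\nabla^+$ on the values, and we set
\[
(L\Gamma)(X):=(\Delta\Gamma)(X)+2\sum_iR^+(X,e_i)\,\Gamma(e_i).
\]
Twisting with $\nabla^-$ extends $\cD$ to spinor-valued $1$-forms. A $2$-tensor is regarded as a vector-valued $1$-form in its first argument. It has two divergences $\dv_1$ and $\dv_2$, one for each argument. We collect some known identities.

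\begin{lem}\label{lem-id}
Suppose that $dT=0$.
\begin{enumerate}
\item We have $\dv_1\cR=\dv_2\cR=\frac12d\cS$, and for all vector fields $U,V$
\[
\dv_2(\nabla^+U)=d\dv U+\cR(\cdot,U),\qquad \dv_1\big((\nabla^-V)^t\big)=d\dv V+\cR(V,\cdot).
\]
\item Let $\gamma=\dot g-\beta$ with $\dot g$ symmetric and $\beta$ skew-symmetric, let $\sigma$ be a function, and put $U:=\dv_1\gamma+d\sigma$, $V:=\dv_2\gamma+d\sigma$. Then $\dv U=\dv V$. If $\cR=0$ and $\cS=0$, the variation $(\dot g,\,d\beta,\,\frac12\tr\dot g+\sigma)$ of $(g,T,f)$ yields
\[
-2\dot\cR=L\gamma-\nabla^+U-(\nabla^-V)^t,\qquad \dot\cS=\Delta\sigma+\dv U .
\]
\item If $\cR=0$ and $\cS=0$, then $\cD^2=-\Delta$ on spinors, $\cD^2=-L$ on spinor-valued $1$-forms, and $\cD\nabla^+\psi=\nabla^+\cD\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (2) is the pointwise computation of \cite[Sections 2.4 and 3]{Lee}. The functional $\int\cS\mu$ has first variation $-\int(\langle\gamma,\cR\rangle+\sigma\cS)\mu$. The first identity in (1) expresses its invariance under diffeomorphisms and under the addition of exact forms to $\beta$. Since $\nabla^-_YX=\nabla^+_XY+[Y,X]$, every vector or spinor field $s$ satisfies
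\[
\big(\nabla_Y(\nabla^+s)\big)(X)=\nabla^+_X\nabla^+_Ys-\nabla^+_{\nabla^+_XY}s+R^+(Y,X)s .
\]
Taking the trace gives the formula for $U$, and replacing $T$ by $-T$ gives the one for $V$. For a spinor we contract by Clifford multiplication and use
\[
2\sum_ie_i\cdot R^+(e_i,X)\psi=\big(\Ric^\nabla(X)-\nabla^+_XT\big)\cdot\psi
\]
(see \cite[Section 3]{FI1}). This gives $(\cD\nabla^+\psi)(X)-\nabla^+_X\cD\psi=\frac12\cR(X)\cdot\psi$. Finally, Bismut's formula (see \cite{Bis,AF}), conjugated by $e^{f/2}$, states that $\cD^2=-\Delta+\frac14\cS+\sum_{i<j}e_ie_jF_{ij}$ for a twisting connection with curvature $F$. It remains to insert $R^-(X,Y,Z,W)=R^+(Z,W,X,Y)$.
\end{proof}

\noindent
In order to obtain an elliptic system we add two vector fields to the unknowns. A \emph{configuration} is a tuple $u=(g,T,f,\Omega_+,\Omega_-)$, where $dT=0$ and the $(n-1)$-forms $\Omega_\pm$ satisfy $d\Omega_+=d\Omega_-$. Both constraints are linear. We write $\Omega_+=U\hk\mu$ and $\Omega_-=V\hk\mu$, so that $\dv U=\dv V$, and define
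\[
\cE(u):=\big(-2\cR+\nabla^+U+(\nabla^-V)^t,\ \cS-\dv U\big).
\]
By a \emph{solution} we mean a configuration with $\cR=0$, $\cS=0$ and $\Omega_\pm=0$. In the notation of Lemma \ref{lem-id}\,(2), a pair $(\gamma,\sigma)$ defines the variation
\[
\Lambda_u(\gamma,\sigma):=\big(\dot g,\ d\beta,\ \tfrac12\tr\dot g+\sigma,\ U\hk\mu,\ V\hk\mu\big)
\]
of any configuration $u$. If $u$ is a solution, the derivative of $\cE$ satisfies
\begin{equation}\label{lin}
\cE'(u)\,\Lambda_u(\gamma,\sigma)=(L\gamma,\Delta\sigma).
\end{equation}
The additional unknowns will be removed by the following

\begin{lem}\label{lem-gauge}
If $u$ is smooth and $\cE(u)=0$, then $\Theta:=|U|^2+|V|^2$ satisfies $\Delta\Theta\geq-\Theta^2$.
\end{lem}

\begin{proof}
Apply $\dv_1$ and $\dv_2$ to the first equation and use the second. By Lemma \ref{lem-id}\,(1) we get $\Delta U=-\cR(V,\cdot)$ and $\Delta V=-\cR(\cdot,U)$, the Laplacians being those of $\nabla^+$ and $\nabla^-$. Since $2|\cR|\leq|\nabla^+U|+|\nabla^-V|$, it follows that
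\[
\tfrac12\Delta\Theta=|\nabla^+U|^2+|\nabla^-V|^2-2\cR(V,U)\geq-\tfrac12|U|^2|V|^2.\qedhere
\]
\end{proof}

\section{The single fivebrane}\noindent
Let $\Pi\subset\R^n$ be an affine subspace of dimension $k=n-4$ with oriented normal space $N$. We use Euclidean coordinates $y$ on $\Pi$ and $x$ on $N$, and we put $r:=|x|$, $\ell:=1+r$. The fivebrane of charge $q>0$ is the solution
\[
g=dy^2+h\,dx^2,\qquad T=*_N\,dh,\qquad f=\log h,\qquad h:=1+\frac q{r^2}
\]
(see \cite{CHS}). The metric is complete, and the flux of $T$ through a sphere linking $\Pi$ has absolute value $4\pi^2q$. On functions we have $\Delta=\Delta_y+h^{-1}\Delta_x$. In the frame $(\partial_y,h^{-1/2}\partial_x)$ the spinorial connections are trivial in the directions of $\Pi$, and for $X\in N$ they are
\begin{equation}\label{conn}
\nabla^\pm_X=X-\tfrac14(1\pm*)(X\wedge df).
\end{equation}
These are the two $\SU(2)$-instantons of charge $\pm1$ in 't Hooft's gauge. Hence the holonomy algebra of $\nabla^+$ is $\Lambda^2_+N$, and $|R^+|\leq Cr^2\ell^{-6}$. Let $\nu$ be Clifford multiplication by the volume element of $N$. Then $T=-df\cdot\nu$ on spinors, and the constant spinors with $\nu\psi_0=\psi_0$ solve \eqref{kse}.

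\begin{lem}\label{lem-mp0}
A bounded section $s$ with $\Delta s=0$ which tends to zero uniformly as $r\to\infty$ vanishes.
\end{lem}

\begin{proof}
For large $C_R$ the function $|y|^2+C_R-k(r^2+q\log r)$ is positive, proper and superharmonic on $\{0<r\leq R\}$. Since $|s|$ is bounded and subharmonic, it follows that $|s|\leq\sup_{r=R}|s|$ on this set.
\end{proof}

\noindent
We split $\cD=\cD_y+\cD_x$ into its anticommuting tangential and normal parts. On spinor-valued $1$-forms $L=\Delta_y-\cD_x^2$. Let $\cK$ be the space of bounded spinor-valued $1$-forms which do not depend on $y$, tend to zero as $r\to\infty$ and are annihilated by $\cD_x$. It is invariant under Clifford multiplication by vectors tangent to $\Pi$. Consider also the $2$-tensors
\[
\zeta_i:=2\nabla^+dx^i=2(\nabla^-dx^i)^t=2\nabla^gdx^i-\grad x^i\hk T,\qquad 1\leq i\leq4 .
\]
They have only normal components and are $O(r\ell^{-4})$. They are linearly independent on any open set, because $|dx^i|=h^{-1/2}$ is not constant. Since $\Delta x^i=0$, both divergences of $\zeta_i$ vanish by Lemma \ref{lem-id}\,(1). Fix $\psi_0\neq0$ with $\nu\psi_0=\psi_0$ in an irreducible module of the Clifford algebra of $N$. The map $\gamma\mapsto\gamma\cdot\psi_0$ is injective and commutes with $L$.

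\begin{prop}\label{prop-model}
The space $\cK$ has the following properties.
\begin{enumerate}
\item It is finite-dimensional, and its elements are $O(r\ell^{-4})$.
\item For a $2$-tensor $\gamma$ we have $\gamma\cdot\psi_0\in\cK$ if and only if $\gamma$ is a linear combination of the $\zeta_i$. In particular, $L\zeta_i=0$.
\item If $|\Gamma|\leq C\ell^{-1/4}$ and $y\mapsto L\Gamma(y,\cdot)$ is a bounded map into $\cK$, then $\Gamma(y,\cdot)\in\cK$ for all $y$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $L$ preserves the eigenspaces of $\nu$ as well as the tangential and the normal forms. It equals $\Delta$ on tangential forms and on the eigenspace $\nu=1$. By Lemma \ref{lem-mp0}, any $\Gamma\in\cK$ is a normal form with $\nu\Gamma=-\Gamma$. On such forms $T$ acts like $df$, and the conformal covariance of the Dirac operator gives $\cD_x=h^{-1}D^0h^{1/2}$. Here $D^0$ is the Euclidean Dirac operator of $N$, twisted by $\nabla^-$. The complexified twisting bundle is $E\oplus E$, where $E$ is the instanton bundle of rank two, and it extends smoothly to $S^4$. The harmonic spinor $h^{1/2}\Gamma$ is $O(r^{-1})$ at the origin and $o(1)$ at infinity, so both singularities on $S^4$ are removable. By the index theorem and Lichnerowicz' formula, the harmonic spinors on $S^4$ with values in $E$ form a complex line (see \cite{AHS}). On $\R^4$ they are $O(\ell^{-3})$. This proves (1), and it shows that the tensors in (2) form a space of real dimension at most four. On the other hand, $\zeta_i\cdot\psi_0=2\nabla^+\cD(x^i\psi_0)$ and $\cD^2(x^i\psi_0)=0$. Thus $\zeta_i\cdot\psi_0\in\cK$ by Lemma \ref{lem-id}\,(3).

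In the situation of (3), the part of $\Gamma$ with $\nu=1$ vanishes by Lemma \ref{lem-mp0}. Hence $\cD_x\Gamma$ lies in the eigenspace $\nu=1$, and $\Delta\cD_x\Gamma=\cD_xL\Gamma=0$. By interior estimates $\cD_x\Gamma=O(\ell^{-1/4})$. Lemma \ref{lem-mp0} now gives $\cD_x\Gamma=0$.
\end{proof}

\section{Skew arrangements and approximate solutions}\noindent
A \emph{skew arrangement} is a family of $m\geq2$ pairwise disjoint affine subspaces $\Pi_a\subset\R^n$ of codimension four, with oriented normal spaces $N_a$, such that
\[
\dim(N_a\cap N_b)=1\qquad\text{for }a\neq b .
\]
We fix a skew arrangement and charges $q_a>0$. We replace each $\Pi_a$ by $\lambda\Pi_a$, keeping the notation, and put $M:=\R^n\setminus\bigcup\Pi_a$. The number $\lambda$ will be large. The constants $c,C>0$, and those implicit in $O$ and $\approx$, do not depend on it. Denote by $u_0$ the flat solution, by $u_a$ the fivebrane of charge $q_a$ along $\Pi_a$, and by $r_a$ the Euclidean distance from $\Pi_a$. We introduce the functions
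\begin{gather*}
r:=\min_a r_a,\qquad \ell:=1+r,\qquad \rho_0:=\min_{a\neq b}(r_a+r_b),\\
\rho:=\big(\rho_0^2+\max(0,-\log r)\big)^{1/2},\qquad \kappa:=r\ell^{-3}+\rho^{-2}.
\end{gather*}
They satisfy
\begin{equation}\label{elem}
\rho\geq c\lambda,\qquad \ell\leq C\rho,\qquad \ell^2\kappa\leq C,\qquad r\ell^{-3}\rho_0^{-j}\leq C\kappa\rho^{-j}\quad(0\leq j\leq6).
\end{equation}
For the last inequality note that either $\rho^2\leq2\rho_0^2$ or $r\leq e^{-\rho^2/2}$. We will use \eqref{elem} without comment.

Fix a cut-off function $0\leq\chi\leq1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[\frac32,\infty)$. For $y\in\Pi_a$ put $\rho_a(y):=(\sum_{b\neq a}r_b(y)^{-2})^{-1/2}$, and let
\[
\cU_a:=\{r_a<\rho_a/4\},\qquad \chi_a:=\chi(8r_a/\rho_a),\qquad \tau_a:=-\tfrac12q_a\,\chi(2r_a)\log r_a .
\]
The tubes $\cU_a$ are disjoint, and on $\cU_a$ we have $r=r_a$, $\rho_0\approx\rho_a$ and $\rho^2\approx\rho_a^2+\tau_a$. Outside the sets $\{\chi_a=1\}$ we have $\ell\approx\rho$. The function $\tau_a\geq0$ plays the role of the time in the throat. With respect to $u_a$ it satisfies
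\begin{equation}\label{tau}
\Delta\tau_a=-1+O(r^2),\qquad |d\tau_a|\leq C\qquad\text{for } r_a\leq\tfrac12 .
\end{equation}

The projection of $T\Pi_a$ to $N_b$ has rank three. Therefore $r_b\approx|z_{ab}|+\lambda$ on $\Pi_a$, where $z_{ab}\in\R^3$ consists of three suitable Euclidean coordinates of $\Pi_a$. This is how the condition on the normal spaces enters the analysis.

\begin{lem}\label{lem-heat}
Let $0<\alpha<3$. If a function on $\Pi_a$ satisfies $|\eta|\leq\rho_a^{-\alpha}$, then
\[
|\partial^je^{t\Delta_y}\eta|\leq C_j\,t^{-j/2}(\rho_a^2+t)^{-\alpha/2}.
\]
If $\partial^j\eta=O(\rho_a^{-2-j})$ for all $j$, then $\partial^je^{t\Delta_y}\eta=O\big((\rho_a^2+t)^{-1-j/2}\big)$.
\end{lem}

\begin{proof}
We have $\rho_a^{-\alpha}\approx\sum_b(|z_{ab}|+\lambda)^{-\alpha}$. Since $|z|^{-\alpha}$ is locally integrable on $\R^3$, the Gaussian kernel gives
\begin{equation}\label{heat3}
e^{t\Delta_z}(|z|^2+\lambda^2)^{-\alpha/2}\leq C(|z|^2+\lambda^2+t)^{-\alpha/2}.
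\end{equation}
Differentiating the kernel we obtain the first claim, and the second one for $t\geq\rho_a^2$. For smaller $t$ cut $\eta$ off at distance $\rho_a/2$ from the given point. Differentiate $\eta$ in the near part and the kernel in the far part.
\end{proof}

\noindent
Tensors are measured with the complete metric $g_*:=g_0+\sum_a\chi_aq_ar_a^{-2}dx_a^2$. The balls $B_p$ of radius $c\,\ell(p)$, rescaled to unit size, have uniformly bounded geometry, and $r,\ell,\rho_0,\rho$ change on them by bounded factors. Let $|s|_j(p)$ be the $C^{j,1/4}$-norm of $s$ on $B_p$, where distances are measured in units of $\ell(p)$. For a positive function $w$ put $\|s\|_{j,w}:=\sup|s|_j/w$. The size of a variation of a configuration is
\[
|\dot u|:=|\dot g|_2+|\dot f|_2+\ell\,\big(|\dot T|_1+|\dot\Omega_+|_1+|\dot\Omega_-|_1\big),
\]
where $\dot\Omega_\pm$ are turned into vector fields by the measure $\mu$ of the nearest fivebrane. On the rescaled balls $\ell^2\cE$ is a smooth map of H\"older spaces with uniform bounds. Hence
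\begin{equation}\label{lip}
\big|\cE'(u)\dot u-\cE'(u')\dot u\big|_0\leq C\ell^{-2}\,|u-u'|\,|\dot u|
\end{equation}
as long as $u,u'$ stay at bounded distance from the nearest fivebrane and their metrics are uniformly equivalent to $g_*$.

\begin{prop}\label{prop-approx}
There is a smooth configuration $\hat u$ on $M$, with $\hat T-T_a$ exact on $\cU_a$, and for every point $p$ a solution $u_p$ on $B_p$, such that at $p$
\[
|\hat u-u_a|\leq C\rho^{-2}\ \text{ if } r=r_a,\qquad |\hat u-u_p|\leq C\ell\rho^{-3},\qquad |\cE(\hat u)|_0\leq C\kappa\,\ell^{-1}\rho^{-3}.
\]
The first two estimates hold with any number of derivatives. For $p\in\cU_a$ the solution $u_p$ arises from $u_a$ by adding constants to $f$ and to the coefficients of $dy^2$. Outside the tubes $u_p=u_0$.
\end{prop}

\begin{proof}
We start from $u_0+\sum_b(u_b-u_0)$. Since $u_b$ is a solution, $\cE'(u_0)(u_b-u_0)=O(r_b^{-6})$ for $r_b\geq1$. So the estimates hold outside the tubes, where we make no change. On $\cU_a$ the configuration is $u_a+v$, and $v=(\bar g,\bar T,\bar f,0,0)$ is smooth across $\Pi_a$. In Euclidean coordinates
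\begin{equation}\label{v}
\partial^j\bar g,\ \partial^j\bar f=O(\rho_0^{-2-j}),\qquad \partial^j\bar T=O(\rho_0^{-3-j}),\qquad \partial^j\big(\cE'(u_0)v\big)=O(\rho_0^{-6-j}).
\end{equation}
We first subtract from $\bar g$ the Lie derivative of $g_0$ along
\[
\chi_a\Big(\sum\bar g_{iA}(y,0)\,x^i\,\partial_{y^A}+\tfrac12\sum\bar g_{ij}(y,0)\,x^i\,\partial_{x^j}\Big).
\]
This preserves \eqref{v}, and afterwards $\bar g$ has only tangential components along $\Pi_a$. Let $v_0$ be the restriction of $v$ to $\Pi_a$, pulled back to $\cU_a$. Then $|v-v_0|\leq Cr\rho_0^{-3}$. For $r\leq1$ this uses $|dx|\leq Cr$.

The form $T_b$ is a multiple of the pull-back of the volume form of $S^3\subset N_b$ by $x_b/r_b$. On $\Pi_a$ the component of $x_b$ along $N_a\cap N_b$ is a non-zero constant, so $\Pi_a$ is mapped into a hemisphere. Pulling back a primitive on the closed hemisphere, we find a $2$-form $\beta$ on $\Pi_a$ with $d\beta=\bar T|_{\Pi_a}$ and $\partial^j\beta=O(\rho_a^{-2-j})$. On $\Pi_a$ put $\gamma_0:=\bar g-\beta$ and $\sigma_0:=\bar f-\frac12\tr\bar g$. With $\Lambda=\Lambda_{u_a}$ we have
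\[
\Lambda(\gamma_0,\sigma_0)=v_0+v_1,\qquad v_1=(0,0,0,U\hk\mu,V\hk\mu),
\]
where $U,V=O(\rho_0^{-3})$ are tangent to $\Pi_a$. Consequently $\chi(r)v_1$ satisfies the constraint $d\Omega_+=d\Omega_-$, too. Write $\tau=\tau_a$, let $(\gamma_\tau,\sigma_\tau):=e^{\tau\Delta_y}(\gamma_0,\sigma_0)$, and define on $\cU_a$
\[
\hat u:=u_a+v+\Lambda(\gamma_\tau-\gamma_0,\sigma_\tau-\sigma_0)+\chi(r)\,v_1 .
\]
Then $\hat u=u_a+\Lambda(\gamma_\tau,\sigma_\tau)+O(r\rho_0^{-3})$. By Lemma \ref{lem-heat}, $\partial_y^i\partial_\tau^j(\gamma_\tau,\sigma_\tau)=O(\rho^{-2-i-2j})$. Freezing the coefficients at $p$, we put $u_p:=u_a+\Lambda(\gamma_\tau(p),\sigma_\tau(p))$. This is a solution of the required kind, and the first two estimates follow. Moreover $\cE'(u_a)(u_p-u_a)=0$, and \eqref{lip} yields
\[
\cE(\hat u)=\cE(\hat u)-\cE(u_p)=\cE'(u_a)(\hat u-u_p)+O(\ell^{-1}\rho^{-5}).
\]
For $r\leq\frac12$ the linear term is $(\Delta\gamma_\tau,\Delta\sigma_\tau)+O(r\rho_0^{-3})$ by \eqref{lin}. By \eqref{tau},
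\[
\Delta\gamma_\tau=(1+\Delta\tau)\,\Delta_y\gamma_\tau+|d\tau|^2\Delta_y^2\gamma_\tau=O(r^2\rho^{-4}+\rho^{-6}),
\]
and the same holds for $\sigma_\tau$. For $r\geq\frac12$ we have $|u_a-u_0|\leq C\ell^{-2}$, so we may replace $\cE'(u_a)$ by $\cE'(u_0)$ with an error $O(\ell^{-3}\rho^{-3})$. There $\hat u-u_p$ differs from $v$ by a constant and by a term $O(\rho^{-3})$ supported in $r\leq\frac32$. By \eqref{v} the linear term is $O(\ell^{-3}\rho^{-3})$. This proves the third estimate.
\end{proof}

\section{The linear problem}\noindent
We use the weights
\[
w_0:=\rho^{-5/2}\ell^{-1/4},\qquad w_1:=\rho^{-1/2}\ell^{-1/4},\qquad w_2:=\rho^{-1/2}\ell^{-5/4}.
\]
The first serves for the bosonic equations and the other two for the spinors. Each has the form $w=\rho^{-\alpha}\ell^{-\delta}$ with $0<\alpha<3$, $0<\delta<2$ and $\alpha+2\delta<5$. A smooth configuration $u$ is called \emph{admissible} if $|u-\hat u|\leq\ell^2\kappa w_1$.

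\begin{prop}\label{prop-mp}
Let $\lambda$ be large, let $u$ be admissible and let $w$ be one of the three weights. Suppose that $\varphi\geq0$ is continuous, that $\varphi/w$ is bounded, and that $\varphi$ is $C^2$ with $\Delta\varphi\geq-\kappa w$ wherever it is positive. Then $\varphi\leq Cw$, with $C$ independent of $\varphi$ and $u$.
\end{prop}

\begin{proof}
We construct a function $W\approx w$ with $\Delta W\leq-c\kappa w$. On $\R^3\times[0,\infty)$ put $P:=|z|^2+\lambda^2+t$ and
\[
J(\cdot,t):=\int_0^te^{(t-t')\Delta_z}P(\cdot,t')^{-1-\alpha/2}\,dt' .
\]
We have $P^{-1-\alpha/2}\leq(\lambda^2+t)^{-7/8}P^{-(\alpha+1/4)/2}$ and $\alpha+\frac14<3$. Hence \eqref{heat3} gives $0\leq J\leq CP^{-\alpha/2}$. Local parabolic estimates at the scale $P^{1/2}$ show that $\partial_z^i\partial_t^jJ=O(P^{-(\alpha+i+2j)/2})$. For $a\neq b$ we define, with $\ell_a:=1+r_a$,
\[
\rho_{ab}^2:=|z_{ab}|^2+\lambda^2+r_a^2+\tau_a,\qquad H:=\rho_{ab}^{-\alpha}+A\,J(z_{ab},\tau_a),\qquad W_{ab}:=\ell_a^{-\delta}H .
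\]
Here the constant $A$ is so large that $(\Delta_z-\partial_\tau)H\leq-\rho_{ab}^{-\alpha-2}$. Note that $\rho_{ab}^2\approx(r_a+r_b)^2+\tau_a$. We claim that the Laplacian $\Delta_a$ of $u_a$ satisfies
\begin{equation}\label{Wab}
\Delta_aW_{ab}\leq-c\,(r_a\ell_a^{-3}+\rho_{ab}^{-2})\,W_{ab}.
\end{equation}
A direct computation gives $\Delta_a\ell_a^{-\delta}\leq-c\,r_a\ell_a^{-3-\delta}$. For $r_a\leq\frac12$ we obtain from \eqref{tau}
\[
\Delta_aH=(\Delta_z-\partial_\tau)H+O(r_a^2\rho_{ab}^{-2}+\rho_{ab}^{-4})H,\qquad \langle dH,d\ell_a\rangle=O(r_a\rho_{ab}^{-2})H,
\]
and \eqref{Wab} follows. For $r_a\geq1$ we have $H=\rho_{ab}^{-\alpha}$, and the Euclidean Laplacian satisfies
\[
\Delta_0(r_a^{-\delta}\rho_{ab}^{-\alpha})\leq-\Big(\frac{\delta(2-\delta)}{r_a^2}+\frac{\alpha(5-\alpha-2\delta)}{\rho_{ab}^2}\Big)r_a^{-\delta}\rho_{ab}^{-\alpha}.
\]
Passing to $\Delta_a$ and $\ell_a$ causes an error $O(r_a^{-3})W_{ab}$. So \eqref{Wab} holds for $r_a\geq R$, with $R$ independent of $\lambda$. For $\frac12\leq r_a\leq R$ the term $H\Delta_a\ell_a^{-\delta}$ dominates the others, which are $O(\lambda^{-2})H$.

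Now put $\chi'_a:=\prod_{b\neq a}(1-\chi(r_b))$ and $W:=\sum_{a\neq b}\chi_a'W_{ab}$. Then $W\approx w$ and $|dW|\leq C\rho\kappa w$. Consider a point with $r=r_a$. There $\chi_a'=1$, and for a suitable $b$ the right-hand side of \eqref{Wab} is at most $-c\kappa w$. For every $b$,
\[
|(\Delta-\Delta_a)W_{ab}|\leq C\ell^{-1}|u-u_a|\,(r\ell^{-2}+\rho^{-1})\,w\leq C\lambda^{-1/2}\kappa w .
\]
A term $\chi'_{a'}W_{a'b}$ with $a'\neq a$ occurs only where $r\geq1$. There $W_{a'b}\leq C(\ell/\lambda)^\delta w$, and
\[
|\Delta(\chi'_{a'}W_{a'b})-\chi'_{a'}\Delta_{a'}W_{a'b}|\leq C(\ell^{-4}+\kappa w_1)W_{a'b}\leq C\lambda^{-1/4}\kappa w .
\]
Together with \eqref{Wab} this proves $\Delta W\leq-c\kappa w$.

The function $Q(p):=|p|^2+\lambda^2+\sum\tau_a\geq c\rho^2$ is proper on $M$. It satisfies $|dQ|\leq CQ/\rho$ and $|\Delta Q|\leq C\kappa Q$. Thus $WQ^\varepsilon$ is superharmonic for a small $\varepsilon>0$. For a suitable $C$ and every $\varepsilon'>0$, the function $\varphi-CW-\varepsilon'WQ^\varepsilon$ is negative outside a compact set and strictly subharmonic where it is positive. Hence it is nowhere positive.
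\end{proof}

\noindent
By Kato's inequality the proposition applies to the length of a section. Solving Dirichlet problems on an exhaustion and using Schauder estimates, we see that for $\|F\|_{0,\kappa w}<\infty$ the equation $\Delta s=F$ has exactly one solution with $|s|/w$ bounded, and
\begin{equation}\label{green}
\|s\|_{2,w}\leq C\|F\|_{0,\kappa w}.
\end{equation}
Comparison with $u_p$ shows that an admissible configuration has $|R^+|\leq C\kappa(r\ell^{-3}+\lambda^{-1/2})$. Hence the curvature term of $L$ can be absorbed outside the set $\cC:=\{1/R\leq r\leq R\}$, if $R\geq2$ is a sufficiently large constant. For every $\Gamma$ with $|\Gamma|/w$ bounded we obtain
\begin{equation}\label{core}
\sup_M\frac{|\Gamma|}w\leq C\Big(\sup_M\frac{|L\Gamma|}{\kappa w}+\sup_\cC\frac{|\Gamma|}w\Big).
\end{equation}
The same estimate holds on a relatively compact domain if $\Gamma$ vanishes on its boundary.

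In the rest of this section $L$ and $\Delta$ belong to $\hat u$. The tensors $\zeta_{a,i}$ of the fivebranes give an approximate kernel of $L$, which we now remove. Choose tensors $\zeta_a^i$, independent of $y$ and supported in $1\leq r_a\leq2$, with $\int\langle\zeta_{a,j},\zeta_a^i\rangle\,dx=\delta^i_j$. Put
\[
\eta_a^i(\gamma)(y):=\int_{N_a}\langle\gamma(y,x),\zeta_a^i(x)\rangle\,dx,\qquad K\gamma:=\sum_{a,i}\chi_a\,\eta_a^i(\gamma)\,\zeta_{a,i}.
\]

\begin{prop}\label{prop-LK}
Let $\lambda$ be large and $\|F\|_{0,\kappa w_0}<\infty$. Then $L\gamma-K\gamma=F$ has exactly one solution with $|\gamma|/w_0$ bounded, and $\|\gamma\|_{2,w_0}\leq C\|F\|_{0,\kappa w_0}$.
\end{prop}

\begin{proof}
Exhaust $M$ by smooth relatively compact domains $M_t$, $t\geq\lambda^2$, which agree with the ball $\{|p|<t\}$ in the region $r\geq1/t$. Sections with zero boundary values are extended by zero. We claim that
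\begin{equation}\label{apriori}
\sup|\gamma|/w_0\leq C\sup|L\gamma-K\gamma|/\kappa w_0
\end{equation}
holds uniformly on all $M_t$, and on $M$ if the left-hand side is finite. Otherwise there are $\lambda_j\to\infty$ and $\gamma_j$ for which the left-hand side equals one, while the supremum on the right tends to zero. We have $|K\gamma|\leq C\kappa w_0\sup_\cC|\gamma|/w_0$. So \eqref{core} provides points $p_j\in\cC$ with $|\gamma_j(p_j)|\geq c\,w_0(p_j)$, and we may assume that they lie near one plane $\Pi_a$. Translate the foot point of $p_j$ to the origin and multiply $\gamma_j$ by $\rho(p_j)^{5/2}$. On compact sets $\hat u\to u_a$ and $\rho/\rho(p_j)\to1$. By elliptic estimates a subsequence converges locally to a tensor $\gamma\neq0$ on the single fivebrane with
\[
|\gamma|\leq\ell^{-1/4},\qquad L\gamma=\sum\eta^i(\gamma)\,\zeta_i .
\]
If the boundaries stay at bounded distance, $\gamma$ is defined only on a half-space and vanishes on its boundary. This half-space has the form $\{y^1<\mathrm{const}\}$, because $t_j\geq\lambda_j^2$. The equation involves $y$ only through $\Delta_y$, so odd reflection of the components extends $\gamma$ to the whole fivebrane. By Proposition \ref{prop-model} we have $\gamma=\sum\eta^i(y)\zeta_i$, and the equation becomes $\Delta_y\eta^i=\eta^i$. A bounded solution of the latter vanishes. This contradiction proves \eqref{apriori}.

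On $M_t$ the operator $L-K$ is a compact perturbation of the Dirichlet Laplacian. It is injective by \eqref{apriori}, hence invertible. Letting $t\to\infty$ we obtain a solution on $M$, which is unique by \eqref{apriori}. Local $W^{2,p}$-estimates bound its H\"older norm on $\cC$, and therefore $\|K\gamma\|_{0,\kappa w_0}$. Schauder estimates finish the proof.
\end{proof}

\noindent
It remains to cancel $K\gamma$. This is done by bending the planes.

\begin{lem}\label{lem-bend}
For every $\varepsilon>0$ and all sufficiently large $\lambda$ there is a linear map $B$ from $2$-tensors to smooth variations of the metric such that
\[
|B\gamma|\leq C_\varepsilon\,r\ell^{-1}\rho_0^{-3/2}\,\|\gamma\|_{2,w_0},\qquad \|\cE'(\hat u)B\gamma+(K\gamma,0)\|_{0,\kappa w_0}\leq\varepsilon\,\|\gamma\|_{2,w_0}.
\]
\end{lem}

\begin{proof}
Let $\|\gamma\|_{2,w_0}=1$. We work in one tube $\cU_a$ and sum over the index $i$. The functions $\eta^i=\eta_a^i(\gamma)$ and their first two derivatives are $O(\rho_a^{-5/2})$. For a small $\theta>0$ put
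\[
t:=\theta(1+r^2),\qquad \tilde\eta^i:=e^{t\Delta_y}\eta^i,\qquad \phi^i:=\int_t^\infty e^{t'\Delta_y}\eta^i\,dt',\qquad \bar\phi^i:=\chi_a\phi^i .
\]
Then $\Delta_y\phi=-\tilde\eta$ and $\partial_x\phi=-2\theta x\,\tilde\eta$. Lemma \ref{lem-heat} gives $\phi=O(\rho_0^{-1/2})$ and $\partial_y^{j+1}\phi=O(t^{-j/2}\rho_0^{-3/2})$. We define
\[
B\gamma:=\big(-d\bar\phi^i\otimes dx^i-dx^i\otimes d\bar\phi^i,\,0,\,0,\,0,\,0\big).
\]
Since $|dx^i|_2\leq Cr\ell^{-1}$, the first estimate holds with a constant depending on $\theta$.

On the fivebrane $u_a$ consider the vector field $Z:=\bar\phi^i\grad x^i$. The formula for $\zeta_i$ and the equation $\Delta x^i=0$ show that
\[
B\gamma=\Lambda_{u_a}(\bar\phi^i\zeta_i,0)-\mathcal L_Zu_a-(0,0,0,U\hk\mu,V\hk\mu),
\]
where $U=\zeta_i(\grad\bar\phi^i,\cdot)$ and $V=\zeta_i(\cdot,\grad\bar\phi^i)$. We have $\cE'(u_a)\mathcal L_Zu_a=0$ and $L\zeta_i=0$. Hence \eqref{lin} yields
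\[
\cE'(u_a)B\gamma=\big((\Delta\bar\phi^i)\zeta_i+2\nabla_{\grad\bar\phi^i}\zeta_i-\nabla^+U-(\nabla^-V)^t,\ \dv U\big).
\]
The terms containing a derivative of $\chi_a$ are supported where $\ell\approx\rho$, and they are bounded by $C_\theta\rho^{-11/2}\leq C_\theta\lambda^{-3/4}\kappa w_0$. Recall that $\zeta_i$ is normal and independent of $y$. Therefore the other terms are $(-\chi_a\tilde\eta^i\zeta_i,0)$ and terms of the form $\partial_x\phi\cdot O(r\ell^{-5})$ or $\partial\partial_x\phi\cdot O(r\ell^{-4})$. By Lemma \ref{lem-heat},
\begin{gather*}
\ell^{-1}|\partial_x\phi|+|\partial\partial_x\phi|\leq C\theta^{1/2}\rho_0^{-5/2},\\
|\tilde\eta-\eta|\leq C\min(1,t^{1/2})\,\rho_0^{-5/2}\leq C\theta^{1/4}\ell^{1/2}\rho_0^{-5/2}.
\end{gather*}
The same bounds hold after one more differentiation, since a $y$-derivative may be put on $\eta$. Passing from the $C^1$-norm at unit scale to $|\cdot|_0$ costs a factor $\ell^{1/4}$. So these terms differ from $(-K\gamma,0)$ by at most $C\theta^{1/4}r\ell^{-13/4}\rho_0^{-5/2}\leq C\theta^{1/4}\kappa w_0$, with $C$ independent of $\theta$. Finally, by \eqref{lip}, replacing $u_a$ by $\hat u$ causes an error of at most $C_\theta\kappa\rho^{-7/2}\leq C_\theta\lambda^{-3/4}\kappa w_0$. We choose first $\theta$ and then $\lambda$.
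\end{proof}

\section{Solutions of the bosonic equations}\noindent
Let $\mathcal F$ be the Banach space of pairs $F=(F_1,F_2)$ of a $2$-tensor and a function, with the norm $\|\cdot\|_{0,\kappa w_0}$. Given $F\in\mathcal F$, we solve $L\gamma-K\gamma=F_1$ and $\Delta\sigma=F_2$, and we put
\[
GF:=\Lambda_{\hat u}(\gamma,\sigma)+B\gamma .
\]
Formula \eqref{lin} is exact for $u_p$. By Proposition \ref{prop-approx} it therefore holds for $\hat u$ with an error of at most $C\ell^{-1}\rho^{-3}w_0\|F\|\leq C\lambda^{-1}\kappa w_0\|F\|$. We fix a sufficiently small $\varepsilon$ in Lemma \ref{lem-bend}. Then \eqref{green} and Proposition \ref{prop-LK} give, for large $\lambda$,
\[
\|\cE'(\hat u)GF-F\|\leq\tfrac14\|F\|,\qquad |GF|\leq C\omega\,\|F\|,\qquad \omega:=w_0+r\ell^{-1}\rho_0^{-3/2}.
\]
The quadratic terms are governed by
\[
\ell^{-2}\omega^2\leq C\big(\rho^{-5/2}w_0+\kappa\rho^{-3}\big)\leq C\lambda^{-1/4}\kappa w_0 .
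\]
Here it is essential that the exponent $\frac52$ in $w_0$ exceeds two, whereas Lemma \ref{lem-heat} requires it to be less than three. By \eqref{lip}, the map $F\mapsto F-\cE(\hat u+GF)$ has Lipschitz constant at most $\frac12$ on the unit ball of $\mathcal F$. Its value at zero has norm $O(\lambda^{-1/2})$ by Proposition \ref{prop-approx}. Hence it has a fixed point $F$, and $u:=\hat u+GF$ satisfies
\begin{equation}\label{sol}
\cE(u)=0,\qquad |u-\hat u|\leq C\lambda^{-1/2}\omega .
\end{equation}

The tensor $B\gamma$ is smooth. Regarding it as given, $\cE(u)=0$ is an elliptic system for $(\gamma,\sigma)\in C^{2,1/4}$, since its symbol is close to that of the Laplacian. Thus $u$ is smooth. It is admissible, because $\omega\leq C\ell^2\kappa w_1$. Its vector fields $U,V$ are $O(w_0)$. By Lemma \ref{lem-gauge} and Proposition \ref{prop-mp}, the function $\Theta=|U|^2+|V|^2\leq Cw_0^2$ satisfies
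\[
\sup\frac\Theta{w_0}\leq C\sup\frac{\Theta^2}{\kappa w_0}\leq C\lambda^{-3}\sup\frac\Theta{w_0}<\infty .
\]
Consequently $U=V=0$, and $u$ is a solution. Since $\omega\leq C\rho^{-3/2}$, we have proved

\begin{thm}\label{thm-bos}
Let $\Pi_1,\ldots,\Pi_m$ be a skew arrangement in $\R^n$, $n\geq7$, and let $q_1,\ldots,q_m>0$. For every sufficiently large $\lambda$ the manifold $M=\R^n\setminus\bigcup\lambda\Pi_a$ carries a smooth solution $u=(g,T,2\Phi)$ of the string equations \eqref{bos} with the following properties:
\begin{enumerate}
\item The metric is complete, and the curvature and the torsion are bounded.
\item The form $T$ is closed, and its flux around $\lambda\Pi_a$ has absolute value $4\pi^2q_a$.
\item The solution is asymptotic to the fivebranes along the planes and to Euclidean space away from them: $|u-u_a|\leq C\rho^{-3/2}$ on $\cU_a$, and $|u-u_0|\leq C\rho^{-3/2}$ outside the tubes.
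\end{enumerate}
\end{thm}

\begin{NB}
After a homothety the theorem says that a fixed skew arrangement carries fivebranes with the small charges $q_a/\lambda^2$. The solutions are complete steady gradient solitons of the generalized Ricci flow (see \cite{GS}).
\end{NB}

\section{Parallel spinors and holonomy}\noindent
From now on all operators belong to the solution $u$ of Theorem \ref{thm-bos}. Let $S_n$ be the spin representation and let $\nu_a$ be Clifford multiplication by the volume element of $N_a$. The common constant spinors of the arrangement form the space
\[
S^0:=\{\psi_0\in S_n:\ \nu_a\psi_0=\psi_0\ \text{ for all } a\}.
\]
We trivialize the spinor bundle by the $g$-orthonormal frame which arises from the standard basis on applying first $(g_0^{-1}g_*)^{-1/2}$ and then $(g_*^{-1}g)^{-1/2}$. The main step is a vanishing theorem.

\begin{prop}\label{prop-van}
Let $\lambda$ be large. If $\Psi$ is a spinor-valued $1$-form with $\cD\Psi=0$ and $|\Psi|/w_2$ is bounded, then $\Psi=0$.
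\end{prop}

\begin{proof}
Suppose that the claim fails for a sequence $\lambda_j\to\infty$, and normalize $\sup|\Psi|/w_2=1$. Since $L\Psi=0$, we have $|\Psi|_1\leq Cw_2$. By means of the frame we regard $\chi_a\Psi$ as a section over the fivebrane $u_a$, whose Dirac operator is $\cD_y+\cD_x$. By Theorem \ref{thm-bos}\,(3),
\[
|(\cD_y+\cD_x)(\chi_a\Psi)|\leq C\big(\rho_0^{-3/2}\ell^{-1}+|d\chi_a|\big)\,w_2 .
\]
Let $\pi(y)\in\cK$ be the orthogonal projection of $(\chi_a\Psi)(y,\cdot)$ with respect to the measure $h\,dx$ induced by $\mu$. The elements of $\cK$ are $O(r\ell^{-4})$, so $|\pi|\leq C\rho_a^{-1/2}$. The projection commutes with $\cD_y$. It annihilates $\cD_x(\chi_a\Psi)$, because $\cD_x$ is symmetric and the weighted area of the spheres $\{r=\mathrm{const}\}$ tends to zero with $r$. On the support of $d\chi_a$ we have $\ell\approx\rho_a$ and $|d\chi_a|\leq C/\rho_a$. Integration over $x$ therefore gives
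\[
|\cD_y\pi|\leq C\big(\rho_a^{-2}+\rho_a^{-7/4}\big)\leq C\rho_a^{-7/4}.
\]
By Lemma \ref{lem-heat}, $e^{t\Delta_y}\pi\to0$ as $t\to\infty$. Hence $\pi=\int_0^\infty\cD_ye^{t\Delta_y}\cD_y\pi\,dt$, and
\begin{equation}\label{proj}
|\pi|\leq C\int_0^\infty t^{-1/2}(\rho_a^2+t)^{-7/8}\,dt\leq C\rho_a^{-3/4}.
\end{equation}

By \eqref{core} there are points $p_j\in\cC$ at which $|\Psi|\geq c\,w_2$. As in the proof of Proposition \ref{prop-LK}, a subsequence of the translates of $\rho(p_j)^{1/2}\Psi$ converges to a section $\Psi_\infty\neq0$ over a single fivebrane, with $|\Psi_\infty|\leq\ell^{-5/4}$ and $L\Psi_\infty=0$. By Proposition \ref{prop-model}, $\Psi_\infty(y,\cdot)$ lies in $\cK$. By \eqref{proj} and dominated convergence it is orthogonal to $\cK$. This is a contradiction.
\end{proof}

\noindent
Let now $\psi_0\in S^0$. Where $\chi_a=1$, the frame which the above rule assigns to $u_p$ differs from that of $u_a$ by a constant linear map of $T\Pi_a$. So $\psi_0$ solves \eqref{kse} for $u_p$. Moreover $|u-u_p|\leq C\ell^2\kappa w_1$ by Proposition \ref{prop-approx} and \eqref{sol}. Elsewhere $\ell\approx\rho$, and both $u$ and the frame are Euclidean up to $O(\rho^{-3/2})$. Altogether,
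\[
|\Delta\psi_0|_0\leq C\kappa w_1,\qquad |\nabla^+\psi_0|+|\cD\psi_0|\leq Cw_2 .
\]
By \eqref{green} there is a spinor field $\psi$ with $\Delta\psi=0$ and $|\psi-\psi_0|_2\leq Cw_1$. Then $\cD\psi$ and $\nabla^+\psi$ are $O(w_2)$. Since $\Delta\cD\psi=-\cD^3\psi=0$, Proposition \ref{prop-mp} gives $\cD\psi=0$. Lemma \ref{lem-id}\,(3) now shows that $\cD\nabla^+\psi=0$, and Proposition \ref{prop-van} yields $\nabla^+\psi=0$. Thus $\psi$ solves both equations \eqref{kse}, and it tends to $\psi_0$ as $\rho\to\infty$.

In order to see that there are no further parallel spinors, we bound the holonomy from below. In our frame the connection form of $\nabla$ differs on $\cU_a$ from \eqref{conn} by $O(\ell^{-1}\rho^{-3/2})$, and it is $O(\rho^{-5/2})$ where $\ell\approx\rho$. Fix a ray in $M$ which is parallel to no plane. Parallel transport along it converges, and we use the limit to regard the holonomy group as a subgroup of $\SO(n)$. Let $y\in\Pi_a$ tend to infinity in a direction which is parallel to no other plane. We join the point $(y,x)$, $|x|=1$, to the ray as follows. First we move radially in $x$ up to $r\approx|y|$, and then along a path of length $O(|y|)$ on which $\ell\geq c|y|$. The form \eqref{conn} vanishes in the radial direction, so parallel transport along this curve tends to the identity. Parallel transport around any fixed loop in the $x$-space over $y$ tends to that of $u_a$. Hence the Lie algebra of the closure of the holonomy group contains $\Lambda^2_+N_a$. The manifold $M$ is simply connected, and a connected Lie subgroup contains the commutator subgroup of its closure. Therefore
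\begin{equation}\label{hol}
\Lambda^2_+N_a\subset\mathfrak{hol}(\nabla)\qquad\text{for all } a .
\end{equation}
The spinors annihilated by $\Lambda^2_+N_a$ are those with $\nu_a\psi_0=\psi_0$. We obtain

\begin{thm}\label{thm-spin}
Let $(M,g,T,\Phi)$ be the solution of Theorem $\ref{thm-bos}$, with $\lambda$ sufficiently large. Taking the limit at infinity is an isomorphism from the space of $\nabla$-parallel spinors onto $S^0$. Every $\nabla$-parallel spinor satisfies $(2\,d\Phi+T)\cdot\psi=0$.
\end{thm}

\noindent
Reversing the orientations of all $N_a$ gives the same statement for the connection with torsion $-T$. For $n=7$ the condition $S^0\neq0$ means that all $N_a$ are coassociative, and so all $\Pi_a$ associative, for one constant $\G_2$-structure. For $n=8$ it means that all $N_a$ are Cayley planes for one constant $\Spin(7)$-structure (see \cite{HL,GP}).

A subspace of $\R^n$ which is invariant under $\Lambda^2_+N_a$ either contains $N_a$ or is orthogonal to it. Since $N_a\cap N_b\neq0$, the Lie algebra generated by any collection of the $\Lambda^2_+N_a$ acts irreducibly on the sum of the corresponding $N_a$. The irreducible subalgebras of $\mathfrak{so}(7)$ are $\mathfrak{so}(3)$, $\mathfrak g_2$ and $\mathfrak{so}(7)$. So two planes generate $\mathfrak g_2$ or $\mathfrak{so}(7)$. Moreover, $\mathfrak g_2$ fixes a spinor and is maximal in $\mathfrak{spin}(7)$. Combining this with \eqref{hol} and Theorem \ref{thm-spin} we get

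\begin{thm}\label{thm-hol}
Let $(M^n,g,T,\Phi)$ be as in Theorem $\ref{thm-spin}$.
\begin{enumerate}
\item If $n=7$, the holonomy group of $\nabla$ is $\G_2$ in case $S^0\neq0$, and $\SO(7)$ otherwise.
\item If $n=8$, $S^0\neq0$ and the normal spaces span $\R^8$, the holonomy group of $\nabla$ is $\Spin(7)$.
\end{enumerate}
\end{thm}

\begin{exa}
Let $A_1,\ldots,A_m\subset\R^7$, $m\geq2$, be associative subspaces with $A_a\cap A_b=0$. For instance, take the special Lagrangian planes $\mathrm{diag}(e^{i\vartheta},e^{i\vartheta},e^{-2i\vartheta})\,\R^3\subset\mathbb C^3$ for distinct $\vartheta\in[0,\frac\pi2)$, or their images under elements of $\G_2$ close to the identity. Generic translates of the $A_a$ form a skew arrangement with $S^0\neq0$. We obtain complete, simply connected solutions of \eqref{bos} and \eqref{kse} with $dT=0$ and holonomy $\G_2$. By Alexander duality $b_3(M)=m$. The charges are arbitrary, so the class of $T$ can be taken to be integral.
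\end{exa}

\begin{exa}
For $m\geq3$ we can choose the subspaces $A_a$ of the previous example so that they span $\R^7$. In $\R^8=\R e_0\oplus\R^7$ put $\Pi_a:=a\,e_0+A_a^\perp$, the complement being taken in $\R^7$. The normal spaces $N_a=\R e_0\oplus A_a$ are Cayley planes, they meet pairwise in $\R e_0$, and they span $\R^8$. We obtain complete, simply connected solutions of \eqref{bos} and \eqref{kse} with $dT=0$, holonomy $\Spin(7)$ and $b_3(M)=m$. Since $e_0$ anticommutes with every $\nu_a$, the connection with torsion $-T$ has holonomy $\Spin(7)$ as well.
\end{exa}

\begin{thebibliography}{99}
\bibitem{AFS} B. S. Acharya, J. M. Figueroa-O'Farrill, B. Spence, \emph{Planes, branes and automorphisms I. Static branes}, J. High Energy Phys. 07 (1998), 004.
\bibitem{AF} I. Agricola, Th. Friedrich, \emph{On the holonomy of connections with skew-symmetric torsion}, Math. Ann. 328 (2004), 711--748.
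\bibitem{ABBR} M. T. Anderson, C. Beem, N. Bobev, L. Rastelli, \emph{Holographic uniformization}, Comm. Math. Phys. 318 (2013), 429--471.
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978), 425--461.
\bibitem{BDL} M. Berkooz, M. R. Douglas, R. G. Leigh, \emph{Branes intersecting at angles}, Nucl. Phys. B 480 (1996), 265--278.
\bibitem{Bis} J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.
\bibitem{Bre} S. Brendle, \emph{On the construction of solutions to the Yang--Mills equations in higher dimensions}, arXiv:math/0302093.
\bibitem{CHS} C. G. Callan, J. A. Harvey, A. Strominger, \emph{World sheet approach to heterotic instantons and solitons}, Nucl. Phys. B 359 (1991), 611--634.
\bibitem{DeT} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. 18 (1983), 157--162.
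\bibitem{FF} A. Fino, U. Fowdar, \emph{Strong $\G_2$-structures with torsion: a survey and new examples}, arXiv:2611.04460.
\bibitem{FI1} Th. Friedrich, S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--335.
\bibitem{FI2} Th. Friedrich, S. Ivanov, \emph{Almost contact manifolds, connections with torsion, and parallel spinors}, J. Reine Angew. Math. 559 (2003), 217--236.
\bibitem{FI3} Th. Friedrich, S. Ivanov, \emph{Killing spinor equations in dimension $7$ and geometry of integrable $\G_2$-manifolds}, J. Geom. Phys. 48 (2003), 1--11.
\bibitem{Fuj} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.
\bibitem{GS} M. Garcia-Fernandez, J. Streets, \emph{Generalized Ricci Flow}, University Lecture Series 76, Amer. Math. Soc., 2021.
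\bibitem{GGPT} J. P. Gauntlett, G. W. Gibbons, G. Papadopoulos, P. K. Townsend, \emph{Hyper-K\"ahler manifolds and multiply intersecting branes}, Nucl. Phys. B 500 (1997), 133--162.
\bibitem{GMW} J. P. Gauntlett, D. Martelli, D. Waldram, \emph{Superstrings with intrinsic torsion}, Phys. Rev. D 69 (2004), 086002.
\bibitem{GP} G. W. Gibbons, G. Papadopoulos, \emph{Calibrations and intersecting branes}, Comm. Math. Phys. 202 (1999), 593--619.
\bibitem{HL} R. Harvey, H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.
\bibitem{Iva} S. Ivanov, \emph{Connections with torsion, parallel spinors and geometry of $\Spin(7)$ manifolds}, Math. Res. Lett. 11 (2004), 171--186.
\bibitem{Khu} R. R. Khuri, \emph{A comment on string solitons}, arXiv:hep-th/9305143.
\bibitem{Lee} K.-H. Lee, \emph{Stability and moduli space of generalized Ricci solitons}, arXiv:2303.00149.
\bibitem{MN} J. Maldacena, H. Nastase, \emph{The supergravity dual of a theory with dynamical supersymmetry breaking}, J. High Energy Phys. 09 (2001), 024.
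\bibitem{OT} N. Ohta, P. K. Townsend, \emph{Supersymmetry of M-branes at angles}, Phys. Lett. B 418 (1998), 77--84.
\bibitem{PT} G. Papadopoulos, A. Teschendorff, \emph{Multi-angle five-brane intersections}, Phys. Lett. B 443 (1998), 159--166.
\bibitem{Smi} D. J. Smith, \emph{Intersecting brane solutions in string and M-theory}, arXiv:hep-th/0210157.
\bibitem{Str} A. Strominger, \emph{Superstrings with torsion}, Nucl. Phys. B 274 (1986), 253--284.
\bibitem{Wit} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.
\end{thebibliography}
\end{document}
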